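\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{Th}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Link}{Link}
\newcommand{\del}{\partial}

\begin{document}

\title{Coning off links in the double of a simplicial complex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Lesh, Schreiner and Wahl that the $r$-tupling of a weakly Cohen-Macaulay complex is again weakly Cohen-Macaulay, with their bound on the dimension. The proof is a single induction. It does not use the connectivity of hypergraph matching complexes, which it recovers as a special case.
\end{abstract}

\maketitle

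\section{Introduction}

Let $X$ be a simplicial complex and $r\ge 1$ an integer. The {\em $r$-tupling} $D^r(X)$ has a vertex for each $r$-element simplex of $X$, and such vertices span a simplex when they are pairwise disjoint faces of a common simplex of $X$. This construction was introduced by Lesh, Schreiner and Wahl \cite{LSW}, who call $D^2(X)$ the {\em double} of $X$.

One says that $X$ is {\em weakly Cohen-Macaulay} (wCM) {\em of dimension $n$} if $X$ is $(n-1)$--connected and its $p$-simplices have $(n-p-2)$--connected links for all $p$. This note gives a new and elementary proof of the main result of \cite{LSW}:

\begin{Th}[Lesh--Schreiner--Wahl]\label{thm:main}
If $X$ is wCM of dimension $n$, then $D^r(X)$ is wCM of dimension $\left\lfloor \frac{n+1-r}{r+1}\right\rfloor$.
\end{Th}

For $X=\Delta^n$, the complex $D^r(X)$ is the {\em matching complex} of the complete $r$-uniform hypergraph on $n+1$ vertices. This case of the theorem is due to Bj\"orner, Lov\'asz, Vre\'cica and \v{Z}ivaljevi\'c \cite[Cor~4.2]{BLVZ} when $r=2$ (see also \cite{Bouc}), and for all $r$ to Athanasiadis \cite[Thm~1.2]{Athanasiadis}, who shows that the relevant skeleton is vertex decomposable. The general case is applied in \cite[Sec~4]{LSW} to the destabilization complexes of \cite{RW-Wahl}, to study homological stability when one stabilizes $r$ steps at a time.

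\subsection*{Relationship to earlier proofs}

The proof in \cite{LSW}, which is the only one we know of, reduces the theorem to the result of Athanasiadis. The reduction passes through a truncated barycentric subdivision of $X$. It needs a wCM version of a connectivity result of Hatcher and Wahl \cite[Lem~3.8]{Hatcher-Wahl}, the simplexwise injective extension theorem of Galatius and Randal-Williams \cite[Thm~2.4]{Galatius-RW}, and two inductive constructions of maps on subdivided spheres and discs.

The proof given here uses none of these ingredients, and does not treat the simplex separately. Instead we choose a statement that is better suited to induction. Let $D^r_s(X)$ be obtained from $D^r(X)$ by coning off $D^r(\Link_X\tau)$ for every $s$-element simplex $\tau$ of $X$. For $s=0$ this is a cone, and for $s=r$ it retracts onto $D^r(X)$. We show that $D^r_s(X)$ is $k$--connected when $n\ge (r+1)k+r+s$, by comparing it directly with $X$. The complexes that arise in the comparison are of the same kind, with $X$ replaced by a link, and so the induction closes.

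The comparison is made with Lemma~\ref{lem:compare}, our only topological tool. That lemma is not new. It is the standard link argument (see Hatcher and Vogtmann \cite[Sec~2.1]{HV}) applied twice, and is a simplicial form of the nerve theorems in \cite{MvdK} and \cite[Thm~2.3]{vdKL}; compare also the cylinder of a relation in \cite{FM}. We include its short proof, so that the note relies only on basic homotopy theory. What is new, as far as we know, is the induction on the complexes $D^r_s(X)$.

\subsection*{Organization of the paper:} Section~\ref{sec:cones} fixes conventions and introduces the complexes $D^r_s(X)$. In Section~\ref{sec:proof} we bound their connectivity and deduce Theorem~\ref{thm:main}.

\section{Links, $r$-tupling, and cones}\label{sec:cones}

Simplicial complexes are not assumed to be finite or finite dimensional. A simplex $\sigma$ is a finite set of vertices, possibly empty, and $|\sigma|$ is its cardinality. The link $\Link_X\sigma$ consists of the simplices $\rho$ disjoint from $\sigma$ such that $\rho\cup\sigma\in X$. In particular $\Link_X\emptyset=X$. A space is $(-1)$--connected if it is non-empty, and every space is $k$--connected for $k\le -2$.

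With these conventions, for any integer $n$, the complex $X$ is wCM of dimension $n$ if and only if $\Link_X\sigma$ is $(n-|\sigma|-1)$--connected for all $\sigma\in X$. The link of $\rho$ in $\Link_X\sigma$ is $\Link_X(\sigma\cup\rho)$, so for such an $X$,
\begin{equation}\label{eq:link}
\Link_X\sigma \text{ is wCM of dimension } n-|\sigma|.
\end{equation}

Fix $r\ge 1$ from now on. A simplex $\alpha$ of $D^r(X)$ is a set of pairwise disjoint $r$-element sets whose union is a simplex of $X$. As in \cite{LSW}, we denote this union by $\delta(\alpha)$.

\begin{definition}\label{def:cones}
For $s\ge 0$, let
\[
D^r_s(X)\ =\ D^r(X)\ \cup \bigcup_{\tau\in X,\ |\tau|=s} v_\tau * D^r(\Link_X\tau),
\]
where the $v_\tau$ are distinct new vertices. So the simplices of $D^r_s(X)$ are the simplices $\alpha$ of $D^r(X)$, together with the sets $\alpha\cup\{v_\tau\}$ for which $\delta(\alpha)\in\Link_X\tau$.
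\end{definition}

For example, $D^r_{r-1}(X)$ is the $r$-tupling of the cone $c*X$, with $v_\tau$ standing for $\{c\}\cup\tau$. More generally, for $s\le r$ one can picture $v_\tau$ as an $r$-element set of which $r-s$ elements have been fixed in advance, the others being given by $\tau$. The two extreme cases are as follows.

\begin{lemma}\label{lem:ends}
$D^r_0(X)$ is contractible, and $D^r(X)$ is a retract of $D^r_r(X)$.
\end{lemma}

\begin{proof}
The first complex is the cone $v_\emptyset*D^r(X)$. For $s=r$, sending each $v_\tau$ to the vertex $\tau$ of $D^r(X)$ defines a simplicial retraction.
\end{proof}

\section{Deducing the connectivity of $D^r_s(X)$ from that of $X$}\label{sec:proof}

We begin with the comparison lemma. Let $Z$ be a simplicial complex whose vertex set is divided into two parts, and let $A$ and $B$ be the full subcomplexes spanned by these parts. For simplices $\alpha\in A$ and $\beta\in B$, write
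\[
B_\alpha=B\cap\Link_Z\alpha \qquad\text{and}\qquad A_\beta=A\cap\Link_Z\beta .
\]

\begin{lemma}\label{lem:compare}
Let $k\ge -1$, and suppose that
\begin{enumerate}
\item $B_\alpha$ is $(k-|\alpha|)$--connected for every $\alpha\in A$, including $\alpha=\emptyset$;
\item $A_\beta$ is $(k+1-|\beta|)$--connected for every non-empty $\beta\in B$.
\end{enumerate}
Then $A$ is $k$--connected.
\end{lemma}

\begin{proof}
Let $Z_j\subseteq Z$ consist of the simplices with at most $j$ vertices in $B$, so that $Z_0=A$. For $j\ge 1$, we obtain $Z_j$ from $Z_{j-1}$ by attaching, for each $\beta\in B$ with $|\beta|=j$, the contractible complex $\beta*A_\beta$ along $\del\beta*A_\beta$. The latter is the $(j-1)$-fold suspension of $A_\beta$, which is $k$--connected by (2). Up to homotopy, we are therefore only attaching cells of dimension at least $k+2$, and the pair $(Z,A)$ is $(k+1)$--connected.

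The same argument, with $A$ and $B$ exchanged and (1) in place of (2), shows that $(Z,B)$ is $k$--connected. Now $B=B_\emptyset$ is $k$--connected by (1). Hence so is $Z$, and hence so is $A$.
\end{proof}

\begin{proposition}\label{prop:cones}
Let $X$ be wCM of dimension $n$, and let $k$ be an integer.
\begin{enumerate}
\item[(a)] If $s\ge 0$ and $n\ge (r+1)k+r+s$, then $D^r_s(X)$ is $k$--connected.
\item[(b)] If $n\ge (r+1)k+2r$, then $D^r(X)$ is $k$--connected.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ends}, for each $n$ statement (b) follows from the case $s=r$ of (a), and (a) holds when $s=0$. It also holds trivially when $k\le -2$. So we may assume that $s\ge 1$ and $k\ge -1$, in which case the hypothesis of (a) gives
\begin{equation}\label{eq:bound}
n\ \ge\ (r+1)(k+1)\ \ge\ 0.
\end{equation}
In particular the proposition holds for $n<0$, and we can argue by induction on $n$, for all $X$, $k$ and $s$ at once.

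We will apply Lemma~\ref{lem:compare} with $A=D^r_s(X)$ and $B=X$. For $\alpha\in A$, define a subcomplex of $X$ by
\[
B_\alpha=
\begin{cases}
\Link_X\delta(\alpha) & \text{if } \alpha\in D^r(X),\\
\text{the simplex $\tau$ with all its faces} & \text{if } v_\tau\in\alpha.
\end{cases}
\]
If $\alpha'\subseteq\alpha$, then $B_\alpha\subseteq B_{\alpha'}$. This is clear unless some $v_\tau$ lies in $\alpha$ but not in $\alpha'$, and in that case $\tau\in\Link_X\delta(\alpha')$ by Definition~\ref{def:cones}. Hence
\[
Z=\{\alpha\sqcup\beta \mid \alpha\in A,\ \beta\in B_\alpha\}
\]
is a subcomplex of the join $A*B$. It contains $A$ and $B$ as full subcomplexes, and $B_\alpha=B\cap\Link_Z\alpha$. We check the two conditions of the lemma.

\smallskip

{\em Condition (1).} If $v_\tau\in\alpha$, then $B_\alpha$ is contractible, as $|\tau|=s\ge 1$. Suppose that $\alpha\in D^r(X)$. The condition is empty unless $|\alpha|\le k+1$. In that case $B_\alpha=\Link_X\delta(\alpha)$ is even $k$--connected, because $X$ is wCM of dimension $n$ and $n-r|\alpha|-1\ge k$ by \eqref{eq:bound}.

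\smallskip

{\em Condition (2).} Let $\beta\in X$ have $t\ge 1$ vertices, and put $Y=\Link_X\beta$. By \eqref{eq:link}, $Y$ is wCM of dimension $n-t$, so the induction hypothesis applies to it. From the definition of $Z$ we read off that
\[
A_\beta\ =\ D^r(Y)\ \cup\bigcup_{\beta\subseteq\tau\in X,\ |\tau|=s} v_\tau*D^r(\Link_X\tau).
\]

If $t\le s$, then $\tau\setminus\beta$ runs through the $(s-t)$-element simplices of $Y$, and $\Link_X\tau=\Link_Y(\tau\setminus\beta)$. So $A_\beta\cong D^r_{s-t}(Y)$. Both $n$ and $s$ have dropped by $t$, so this complex is $k$--connected by (a) for $Y$. This suffices, as $k\ge k+1-t$.

If $t>s$, then there is no such $\tau$, and $A_\beta=D^r(Y)$. Here $t\ge 2$, so \eqref{eq:bound} gives
\[
n-t\ \ge\ (r+1)(k+1-t)+rt\ \ge\ (r+1)(k+1-t)+2r.
\]
Thus $A_\beta$ is $(k+1-t)$--connected by (b) for $Y$.

\smallskip

Lemma~\ref{lem:compare} now shows that $A=D^r_s(X)$ is $k$--connected.
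\end{proof}

It remains to pass from connectivity to the wCM property, which is done as in \cite{LSW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $d=\left\lfloor\frac{n+1-r}{r+1}\right\rfloor$, so that $n\ge (r+1)(d-1)+2r$. Let $\alpha$ be a simplex of $D^r(X)$ with $j\ge 0$ vertices. A simplex $\alpha'$ lies in the link of $\alpha$ exactly when $\delta(\alpha')$ lies in the link of $\delta(\alpha)$, that is,
\[
\Link_{D^r(X)}\alpha=D^r(\Link_X\delta(\alpha)).
\]
By \eqref{eq:link}, the complex $\Link_X\delta(\alpha)$ is wCM of dimension
\[
n-rj\ \ge\ (r+1)(d-j-1)+2r.
\]
So the link of $\alpha$ is $(d-j-1)$--connected by Proposition~\ref{prop:cones}(b). As this holds for every $\alpha$, including $\alpha=\emptyset$, the complex $D^r(X)$ is wCM of dimension $d$.
\end{proof}

\end{document}
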